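\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{notn}[thm]{Notation}
\newtheorem{exa}[thm]{Example}
\newcommand{\M}{\overline{\mathcal M}}
\newcommand{\la}{\lambda}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{\textbf{Divisors of minimal slope on the moduli space of curves and a conjecture of Farkas and Popa}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The slope of an effective divisor of class $a\la-\sum b_i\delta_i$ on $\M_g$ is $a/\min b_i$. Farkas and Popa conjectured that it equals $a/b_0$ as soon as it is close enough to the infimum of all slopes, and they proved this for $g\le 23$. In this paper we prove, in every genus, that divisors of minimal slope have this property. We prove the conjecture itself for infinitely many genera. We also show that the slopes of $\M_g$ and of the moduli space of irreducible stable curves differ by at most $g^{-1/2+o(1)}$.
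\end{abstract}

\tableofcontents

\section{Introduction}

Let $D\subset\M_g$, with $g\ge3$, be the closure of a nonzero effective divisor on $\mathcal M_g$. Its class has the form
\begin{equation}\label{eq:class}
D\equiv a\la-\sum_{i=0}^{\lfloor g/2\rfloor}b_i\delta_i,\qquad a>0,\quad b_i\ge0 .
\end{equation}
Two slopes are attached to $D$, with values in $(0,\infty]$:
$$s(D)=\frac{a}{\min_i b_i}\qquad\text{and}\qquad s^0(D)=\frac a{b_0}.$$
We write $s_g$ and $s^0_g$ for their infima over all such $D$. The first slope is the one of Harris and Morrison \cite{HM}, and it governs the birational geometry of $\M_g$; see \cite{CFM} for a survey. The second depends only on the restriction of $D$ to the locus of irreducible curves, and in practice it is much easier to compute. This paper compares the two.

\subsection{Main theorem: the boundary coefficients of a divisor of minimal slope}

The inequality $s^0(D)\le s(D)$ can be strict. Farkas and Popa predicted that this does not happen for the divisors which matter most.

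\begin{conj}[{\cite[Conj.~1.5]{FP}}]\label{conj}
For every $g$ there exists $\varepsilon_g>0$ such that every $D$ with $s(D)\le s_g+\varepsilon_g$ satisfies $b_i\ge b_0$ for all $i$; that is, $s(D)=s^0(D)$.
\end{conj}

\paragraph{The case $g\le23$: pencils on $K3$ surfaces.}
In \cite[Thm.~1.4]{FP} the conjecture is proved for $g\le 23$. One attaches a fixed curve to a pencil of curves of genus $i$ on a $K3$ surface. When such families fill the boundary divisor $\Delta_i$, they give a lower bound for $b_i$. This happens only for $i\le9$ and $i=11$, and the case $i=10$ is treated by a separate argument involving the Weierstrass divisor.

\paragraph{Arbitrary genus: two overlapping ranges.}
We treat small and large indices in different ways. For $i\le 25\,b_0/a$, a descendent integral of Pandharipande forces $b_i\ge b_0$. For larger $i$ we do not bound $b_i$ at all. We show instead that $b_i$ can be raised by adding to $D$ a class whose $\la$-coefficient is small. If the minimum of the $b_i$ were attained only in this second range, the operation would lower the slope. This leads to the following inequality.

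\begin{thm}\label{thm:main}
For every $g\ge3$ and every $D$ as in \eqref{eq:class} we have
$$s(D)+s^0(D)\ \ge\ 2s_g .$$
In particular, if $s(D)=s_g$, then $b_i\ge b_0$ for all $i$. More generally, $b_0/\min_i b_i$ tends to $1$ along every sequence of divisors whose slopes tend to $s_g$.
\end{thm}

This is Conjecture \ref{conj} with $\varepsilon_g=0$, in every genus. The last assertion gives it content whether or not the infimum $s_g$ is attained.

\subsection{Applications in large genus}

The same two-range argument becomes stronger when it is combined with estimates for $s_g$.

\paragraph{The conjecture in infinitely many genera.}
We obtain the full conjecture on long intervals of genera.

\begin{thm}\label{thm:infinite}
For every sufficiently large $G$ there is an integer $g\in[G,G^3]$ such that Conjecture \ref{conj} holds, with $\varepsilon_h=(\log h)^{-4}$, in every genus $h$ satisfying
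$$g-\frac{g}{(\log g)^4}\le h\le g .$$
\end{thm}

\paragraph{The slope of the locus of irreducible curves.}
In all large genera, the two infima agree up to an error far smaller than their size, which is of order $(\log g)^{-2}$.

\begin{thm}\label{thm:large}
Let $\eta>0$. The following statements hold for all sufficiently large $g$.
\begin{enumerate}
\item If $s^0(D)\le s_g+(\log g)^{-3}$, then $b_i\ge b_0$ for all $i\le g^{1/2-\eta}$.
\item We have $0\le s_g-s^0_g\le g^{-1/2+\eta}$.
\end{enumerate}
\end{thm}

\paragraph{What remains open.}
We do not prove Conjecture \ref{conj} with $\varepsilon_g>0$ in every genus, and Theorem \ref{thm:infinite} does not identify the genera that it provides. The missing ingredient is a monotonicity property of the slope; see Remark \ref{rem:open}.

\subsection{Terminology}

We work over $\mathbb C$, with stacks and with real divisor classes.

\begin{notn}
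On $\M_{g,n}$ we write $\la$ for the Hodge class and $\psi_1,\dots,\psi_n$ for the cotangent classes. We write $\delta$ for the total boundary class, and $\delta_0$ for the class of the divisor $\Delta_0$ of curves with a nonseparating node. By Mumford's formula \cite{Mu}, in the pointed form of \cite{ACG}, the first kappa class is
$$\kappa=12\la-\delta+\textstyle\sum_j\psi_j .$$
On $\M_{g,1}$, the class $\delta_{j,1}$ corresponds to curves with a separating node whose marked side has genus $j$.
\end{notn}

\begin{notn}
A class is \emph{pseudo-effective} if it is a limit of effective classes. Cutting a pseudo-effective class with nef divisor classes and pushing forward gives a pseudo-effective class.
\end{notn}

\subsection{Structure of the paper}

Section \ref{sect:prev} collects the results that we use. Theorem \ref{thm:main} is proved in Section \ref{sect:main}. Theorems \ref{thm:infinite} and \ref{thm:large} are proved in Section \ref{sect:appl}.

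\section{Previous results on divisors and volumes}\label{sect:prev}

\subsection{Divisor classes}

The classes $\la$ and $\psi_j$ are nef, $\kappa$ is ample, and $\la$ is big on $\M_g$; see \cite{ACG}. The Brill--Noether and Petri divisors of \cite{HMu} and \cite{EH} show that $s_g\le9$ for all $g\ge3$.

\begin{rem}\label{rem:psef}
If $s\la-\delta$ is pseudo-effective on $\M_g$, then $s_g\le s$. Indeed, for rational $s'>s$ the class $s'\la-\delta$ is big, so a multiple of it is effective. Removing the boundary components from this divisor only increases the coefficients $b_i$. In the same way, if $s\la-\delta_0$ is pseudo-effective, then $s^0_g\le s$.
\end{rem}

\begin{thm}[Cukierman \cite{Cu}]
The closure in $\M_{g,1}$ of the locus of Weierstrass points has class
\begin{equation}\label{eq:W}
W=\binom{g+1}2\psi-\la-\sum_{j=1}^{g-1}\binom{g-j+1}2\delta_{j,1}.
\end{equation}
\end{thm}

\begin{thm}[Pandharipande \cite{Pa}]
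For $i\ge1$ set $c_i=1/(24^i\,i!)$. On $\M_{i,1}$ we have
\begin{equation}\label{eq:Pa}
\psi^{3i-3}\cdot\psi=c_i,\qquad \psi^{3i-3}\cdot\delta_0=12i\,c_i,\qquad \psi^{3i-3}\cdot\la=\frac{i(i+4)}5\,c_i .
\end{equation}
\end{thm}

\subsection{Weil--Petersson volumes}

We set
$$V_{g,n}(L)=\int_{\M_{g,n}}\exp\Big(2\pi^2\kappa+\frac{L^2}2\sum_j\psi_j\Big),\qquad V_{g,n}=V_{g,n}(0).$$

\begin{thm}[{Mirzakhani \cite[\S3]{Mi}}]\label{thm:Mi}
We have $V_{g,n}(L)\le e^{nL/2}V_{g,n}$ for $L\ge0$, and $V_{g-1,n+4}\le V_{g,n+2}$ for $n\ge0$. The ratio $V_{g-1,2}/V_{g,0}$ tends to $1$ as $g\to\infty$.
\end{thm}

\section{Comparison of the two slopes}\label{sect:main}

\subsection{The proof of the main theorem}

We fix $D$ as in \eqref{eq:class}. As in \cite{FP}, we begin by restricting it to the boundary.

\begin{lem}\label{lem:restrict}
For $1\le i\le g/2$, the class $a\la+b_i\psi-b_0\delta_0$ is pseudo-effective on $\M_{i,1}$.
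\end{lem}

\begin{proof}
Attach a fixed general pointed curve of genus $g-i$ at the marking. The image of the resulting map $\M_{i,1}\to\M_g$ is not contained in $D$, because $D$ does not contain $\Delta_i$. Hence the pullback
$$a\la+b_i\psi-b_0\delta_0-\sum_{j=1}^{i-1}b_{i-j}\delta_{j,1}$$
is effective. The coefficients $b_{i-j}$ are nonnegative, so the last sum can be dropped.
\end{proof}

The next lemma deals with small indices.

\begin{lem}\label{lem:small}
Assume $s^0(D)\le9$. If $b_i<b_0$, then $i\ge3$ and $i>25/s^0(D)$.
\end{lem}

\begin{proof}
Intersect the class of Lemma \ref{lem:restrict} with $\psi^{3i-3}$. By \eqref{eq:Pa} we get
\begin{equation}\label{eq:desc}
b_i\ \ge\ 12i\,b_0-\frac{i(i+4)}5\,a .
\end{equation}
Therefore $b_i<b_0$ implies
$$i(i+4)\,s^0(D)>5(12i-1).$$
For $i=1$ and $i=2$ this gives $s^0(D)>11$ and $s^0(D)>115/12$, which are excluded. For $i\ge3$ we have $i+4\le7i/3$ and $12i-1\ge35i/3$. Hence $i\,s^0(D)>25$.
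\end{proof}

For large indices we need a class whose boundary coefficients grow linearly.

\begin{lem}\label{lem:aux}
The class $\ 12\la-\sum_{i=1}^{\lfloor g/2\rfloor}i\,\delta_i$ is pseudo-effective on $\M_g$.
\end{lem}

\begin{proof}
Let $\pi\colon\M_{g,1}\to\M_g$ be the universal curve. Since $W$ is effective and $\psi$ is nef, $\pi_*(W\cdot\psi)$ is pseudo-effective. We have $\pi_*(\psi^2)=12\la-\delta$ and $\pi_*(\la\psi)=(2g-2)\la$. Over a general point of $\Delta_i$, the class $\psi$ has degrees $2i-1$ and $2(g-i)-1$ on the two components of the fibre. By \eqref{eq:W}, for $i\ge1$ the coefficient of $-\delta_i$ in $\pi_*(W\cdot\psi)$ is
$$\binom{g+1}2+(2i-1)\binom{g-i+1}2+(2g-2i-1)\binom{i+1}2=(g+3)\,i(g-i).$$
In this way we find
$$\pi_*(W\cdot\psi)=(6g^2+4g+2)\la-\binom{g+1}2\delta_0-(g+3)\sum_{i\ge1}i(g-i)\delta_i .$$
For $i\le g/2$ we have $12(g+3)(g-i)\ge6g^2+18g\ge6g^2+4g+2$. The claim follows by rescaling and adding an effective boundary class.
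\end{proof}

\begin{pro}\label{pro:raise}
Set $b=\min_i b_i$ and assume $b<b_0$. Let $I$ be the least index with $b_I<b_0$. Then
$$s_g\ \le\ s^0(D)+\frac{12}{I}\Big(1-\frac b{b_0}\Big).$$
\end{pro}

\begin{proof}
By Lemma \ref{lem:aux}, the class
$$D+\frac{b_0-b}{I}\Big(12\la-\sum_{i\ge1}i\,\delta_i\Big)$$
is pseudo-effective. In it, the coefficient of $-\delta_i$ is at least $b_i\ge b_0$ for $i<I$. For $i\ge I$ it is at least $b+(b_0-b)=b_0$. We divide by $b_0$ and apply Remark \ref{rem:psef}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Write $s=s(D)$ and $\sigma=s^0(D)$. Since $s\ge s_g$, the inequality is clear if $\sigma\ge s_g$. Assume $\sigma<s_g$. Then $\sigma\le9$ and $b<b_0$. Lemma \ref{lem:small} gives $12/I<\sigma/2$, and Proposition \ref{pro:raise} yields
\begin{equation}\label{eq:key}
s_g\ \le\ \sigma+\frac\sigma2\Big(1-\frac b{b_0}\Big).
\end{equation}
If $b=0$, then $s=\infty$ and there is nothing to prove. If $b>0$, then
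$$\sigma\Big(1-\frac b{b_0}\Big)=\frac{\sigma}{s}(s-\sigma)\le s-\sigma,$$
and \eqref{eq:key} gives $2s_g\le s+\sigma$.

For finite $s$ the inequality can be written as $0\le s-\sigma\le2(s-s_g)$. It is well known that $s_g>0$ (see \cite{HM} or \cite{Pa}). Since $b_0/b=s/\sigma$, the remaining assertions follow.
\end{proof}

\begin{rem}\label{rem:threehalves}
Inequality \eqref{eq:key} also gives $s^0_g\le s_g\le\frac32\,s^0_g$ for every $g\ge3$.
\end{rem}

\subsection{An example}

\begin{exa}[curves of genus $10$ on $K3$ surfaces]
The divisor studied in \cite{FP} has $a=7$ and $b_0=1$. From these two numbers alone, \eqref{eq:desc} gives
$$b_1\ge5,\qquad b_2\ge\tfrac{36}5,\qquad b_3\ge\tfrac{33}5,\qquad b_4\ge\tfrac{16}5 .$$
The true values are $5$, $9$, $12$ and $14$. For $i=5$ the right hand side of \eqref{eq:desc} is negative. In general \eqref{eq:desc} says nothing beyond $i=60\,b_0/a-4$. This is why the large indices require Proposition \ref{pro:raise}.
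\end{exa}

\section{Applications in large genus}\label{sect:appl}

\subsection{Passing to lower genus}

We first compare the numbers $s^0_g$ for different values of $g$.

\begin{lem}\label{lem:forget}
Let $g\ge3$, $1\le n\le2g-1$ and $t\ge0$. If $s\la+t\sum_j\psi_j-\delta_0$ is pseudo-effective on $\M_{g,n}$, then
$$s^0_g\le s+\frac{12\,tn}{g-1}.$$
\end{lem}

\begin{proof}
Let $\omega_j$ be the pullback of $\psi$ under the map $\M_{g,n}\to\M_{g,1}$ which retains the $j$th marking. These classes are nef. Put $\Omega=\omega_1\cdots\omega_n$, and let $p\colon\M_{g,n}\to\M_g$ forget all markings. Then $p_*\Omega=(2g-2)^n$, and the classes $\la$ and $\delta_0$ are pullbacks under $p$.

The difference $\psi_j-\omega_j$ is the sum of the divisors on which the $j$th marking lies on a rational tail. The class $\Omega$ is a pullback from the $n$th fibre power of the universal curve. The map to this fibre power contracts the divisors whose tail has at least three markings. It maps the other $n-1$ divisors birationally onto diagonals. Therefore
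$$p_*(\psi_j\,\Omega)=\big((2g-2)^{n-1}+(n-1)(2g-2)^{n-2}\big)\,\kappa .$$
The coefficient is at most $(2g-2)^n/(g-1)$. We multiply the given class by $\Omega$, push it forward, and use $\kappa=12\la-\delta$ and Remark \ref{rem:psef}.
\end{proof}

Lemma \ref{lem:restrict} and the case $n=1$ show that, for $3\le i\le g/2$,
\begin{equation}\label{eq:lower}
b_i<b_0\quad\Longrightarrow\quad s^0_i\le s^0(D)+\frac{12}{i-1}.
\end{equation}

\begin{notn}[successive leading coefficients]\label{notn:flag}
Fix $g$ and $K$, and set $Y_j=\M_{g+K-j,\,2j}$ for $0\le j\le K$. Gluing the last two markings maps $Y_j$ onto $\Delta_0\subset Y_{j-1}$. The conormal bundle of this map has class $\Psi_j=\psi_{2j-1}+\psi_{2j}$. The classes $\la$, $\kappa$ and $\Psi_1,\dots,\Psi_{j-1}$ pull back to the classes of the same name.

Let $H$ be a positive multiple of $\la$ or of $\kappa$, and let $F_0$ be a nonzero section of $H$ on $Y_0$. We define inductively $m_j$ as the order of $F_{j-1}$ along $\Delta_0$, and $F_j$ as its leading coefficient. Thus $F_j$ is a nonzero section of $H+m_1\Psi_1+\dots+m_j\Psi_j$ on $Y_j$.

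Locally, $F_{j-1}$ is divisible by the $m_j$th power of the smoothing parameter of every nonseparating node. A nonseparating node remains nonseparating after gluing. Hence $F_j$ vanishes to order at least $m_j$ along $\Delta_0\subset Y_j$. It follows that $m_1\le\dots\le m_K$ and, since the $\psi_j$ are nef, that
\begin{equation}\label{eq:flag}
H+m_K\Big(\sum_{j=1}^{2K}\psi_j-\delta_0\Big)\quad\text{is pseudo-effective on }\M_{g,2K}.
\end{equation}
\end{notn}

\begin{lem}\label{lem:slow}
For $g\ge3$ and $1\le K\le g-1$ we have $s^0_g\le s^0_{g+K}+24K/(g-1)$.
\end{lem}

\begin{proof}
A divisor \eqref{eq:class} on $\M_{g+K}$ with $b_0>0$ gives a section of $H=a\la$ with $m_1=b_0$. We divide \eqref{eq:flag} by $m_K\ge b_0$ and apply Lemma \ref{lem:forget}.
\end{proof}

\subsection{The size of the slope}

The behaviour of $s_g$ in large genus is the subject of the recent work of Bakker and Grushevsky \cite{BG}, who obtain upper bounds by adapting the dimension count of Tai \cite{Ta}. We need estimates in the form below. We claim no priority for them, and we give the proofs to keep the paper self-contained.

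The upper bound is again a count in the manner of Tai, organized by a flag valuation as in \cite{LM}. The lower bound adapts the classical maximum principle for Siegel cusp forms. It uses a short geodesic as in the work of Buser and Sarnak \cite{BS}.

\begin{pro}\label{pro:size}
As $g\to\infty$ we have
$$s^0_g\le\frac{48\pi^2+o(1)}{(\log g)^2}\qquad\text{and}\qquad s_g\ge\frac{12\pi^2-o(1)}{(\log g)^2}.$$
\end{pro}

\begin{proof}
Step 1 proves the upper bound. Steps 2--4 prove the lower bound.

\medskip\noindent Step 1. \emph{Counting sections.} Set
$$K=\lfloor g/(\log g)^3\rfloor,\qquad L=\log K-2\log\log K-1,\qquad N=L^2/4\pi^2 .$$
For large $g$ we have $L^2e^L\le K/2$. We apply Notation \ref{notn:flag} to $H=k\kappa$. We claim that, for some $k$, there is a section with $m_K>kN$.

Assume the contrary. Filter $H^0(Y_0,k\kappa)$ by the lexicographic order on $(m_1,\dots,m_K)$. The map $F_0\mapsto F_K$ embeds each graded piece into the corresponding space of sections on $Y_K$. Hence
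$$h^0(Y_0,k\kappa)\le\sum_{0\le m_1\le\dots\le m_K\le kN}h^0\Big(Y_K,\ k\kappa+\sum_j m_j\Psi_j\Big).$$
We keep $g$ fixed and let $k\to\infty$. By Kodaira vanishing, for large $k$ none of these line bundles has higher cohomology. The stacks $Y_0$ and $Y_K$ have trivial generic stabilizer. So Riemann--Roch gives each dimension as the top self-intersection divided by the factorial of the dimension of the stack, with an error of lower order in $k$ which is uniform in the $m_j$.

These self-intersections increase with the $m_j$, because the $\Psi_j$ are nef. The number of terms is asymptotic to $(kN)^K/K!$. Since $2\pi^2N=L^2/2$, we obtain
$$V_{g+K,0}\le\frac{(L^2/2)^K}{K!}\,V_{g,2K}(L).$$
By Theorem \ref{thm:Mi}, for large $g$ we have
$$V_{g,2K}(L)\le e^{KL}V_{g+K-1,2}\le2e^{KL}V_{g+K,0}.$$
Therefore $K!\le2(K/4)^K$. This contradicts $K!\ge(K/e)^K$ and proves the claim.

For a section with $m_K>kN$, statement \eqref{eq:flag} shows that $\kappa/N+\sum\psi_j-\delta_0$ is pseudo-effective on $\M_{g,2K}$. Hence so is $(12/N)\la+(1+1/N)\sum\psi_j-\delta_0$. Lemma \ref{lem:forget} gives
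$$s^0_g\le\frac{12}N+O\Big(\frac Kg\Big)=\frac{48\pi^2+o(1)}{(\log g)^2}.$$

\medskip\noindent Step 2. \emph{A family of curves through a maximum.}
Let $D$ satisfy $b=\min_i b_i>0$. Let $F$ be the section of $a\la$ with divisor $D+\sum b_i\Delta_i$. Its squared Hodge norm $\|F\|^2$ tends to zero at the boundary, because the Hodge metric has at most logarithmic growth. So it attains a positive maximum at a smooth curve $X$.

A shortest closed geodesic of $X$ has length $\ell\le2\log(4g-2)$, by comparison of areas. Two distinct lifts of it are at distance at least $\ell/2$. Otherwise their common perpendicular and an arc of the geodesic would form a shorter essential loop. So the geodesic has an embedded collar of half-width $\ell/4$. The modulus of this collar is $(2/\ell)\arctan\sinh(\ell/4)$, which decreases with $\ell$. Thus $X$ contains a neighbourhood of an essential annulus $\{0\le\im z\le M\}/\mathbb Z$ with
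\begin{equation}\label{eq:M}
M\ge\frac{\pi-o(1)}{2\log g}.
\end{equation}
For $\tau=x+\sqrt{-1}\,y$ with $y>0$, replace this annulus by one of height $y$, glued with a twist by $x$. We get a holomorphic family $X_\tau$ which equals $X$ at $\tau=\sqrt{-1}\,M$. It is the plumbing family of a node with parameter $e^{2\pi\sqrt{-1}\,\tau}$.

\medskip\noindent Step 3. \emph{The curvature of the Hodge metric.}
Let $\Pi(\tau)$ be the period matrix of $X_\tau$. By Rauch's variational formula (see \cite{Fa}), $\Pi'$ is, up to sign, the matrix of the bilinear form
$$B(\omega,\omega')=\oint\frac{\omega\,\omega'}{dz}$$
in the normalized basis of holomorphic differentials. The integral is taken around the annulus. We use the norm $\|\omega\|^2=\frac{\sqrt{-1}}2\int\omega\wedge\overline\omega$, whose Gram matrix is $\im\Pi$. In terms of the Hilbert--Schmidt norm we then have
$$\partial_\tau\partial_{\overline\tau}\log\det\im\Pi=-\tfrac14\|B\|^2 .$$
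Centre the coordinate $z$ on the middle circle of the annulus, and write $\omega=\sum_nc_ne^{2\pi\sqrt{-1}\,nz}dz$. Then
$$B(\omega,\omega')=\sum_nc_nc'_{-n}\qquad\text{and}\qquad\|\omega\|^2\ge\sum_n|c_n|^2\,\frac{\sinh2\pi ny}{2\pi n},$$
where the last factor is $y$ for $n=0$. Pulling back a bilinear form by a linear map of norm at most one does not increase its Hilbert--Schmidt norm. Hence
$$\|B\|^2\le\sum_{n\in\mathbb Z}\Big(\frac{2\pi n}{\sinh2\pi ny}\Big)^2=P''(y),$$
where
$$P(y)=-\log y-2\sum_{n\ge1}\log(1-e^{-4\pi ny}).$$

\medskip\noindent Step 4. \emph{The maximum principle.}
By Step 3, the function
$$u(\tau)=\log\|F\|^2(X_\tau)+aP(y)+4\pi by$$
is subharmonic. It is periodic in $x$. It is bounded above as $y\to\infty$, because $\|F\|^2=O(y^ae^{-4\pi by})$. So $\sup_xu$ is a convex function of $y$ which is bounded above at infinity, and therefore it is nonincreasing. Since $\|F\|$ is maximal at $X$, we deduce
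$$aP(y)+4\pi by\ge aP(M)+4\pi bM\qquad\text{for }y<M .$$
It follows that
$$\frac{4\pi b}{a}\le-P'(M)=\frac1M+\sum_{n\ge1}\frac{8\pi n}{e^{4\pi nM}-1}\le\frac1M+\frac\pi{12M^2},$$
where the sum is bounded by the corresponding integral. By \eqref{eq:M} we get $b/a\le(1+o(1))(\log g)^2/(12\pi^2)$, uniformly in $D$.
\end{proof}

\subsection{The slope of the locus of irreducible curves}

\begin{proof}[Proof of Theorem \ref{thm:large}]
We call $\theta>0$ \emph{admissible} if
$$\liminf_{i\to\infty}\ s^0_i\,(\log i)^2\ge48\pi^2\theta^2 .$$
By Remark \ref{rem:threehalves} and Proposition \ref{pro:size}, the value $\theta=1/\sqrt6$ is admissible.

Let $\theta$ be admissible. Consider a sequence of divisors $D$ on $\M_g$, with $g\to\infty$, such that
\begin{equation}\label{eq:near}
s^0(D)\le\frac{48\pi^2+o(1)}{(\log g)^2}.
\end{equation}
Suppose that $b_i<b_0$ for some index $i=i(D)$. By Lemma \ref{lem:small}, $i$ tends to infinity. So $12/(i-1)=o((\log i)^{-2})$, and \eqref{eq:lower} gives
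$$\frac{48\pi^2\theta^2-o(1)}{(\log i)^2}\le\frac{48\pi^2+o(1)}{(\log g)^2}.$$
In other words,
\begin{equation}\label{eq:index}
b_i<b_0\quad\Longrightarrow\quad i\ge g^{\theta-o(1)} .
\end{equation}
By Proposition \ref{pro:size}, this applies to divisors with $s^0(D)\le s^0_g+1/g$. For such a divisor, either $s(D)=s^0(D)$, or Proposition \ref{pro:raise} applies with $I\ge g^{\theta-o(1)}$. Since $\theta\le1$ by Proposition \ref{pro:size}, in both cases we get
\begin{equation}\label{eq:diff}
s_g-s^0_g\le g^{-\theta+o(1)} .
\end{equation}

We first use \eqref{eq:diff} with $\theta=1/\sqrt6$. Together with the lower bound for $s_g$ in Proposition \ref{pro:size}, it shows that $\theta=1/2$ is admissible. With this new value, \eqref{eq:diff} is assertion (2). It also shows that the divisors considered in (1) satisfy \eqref{eq:near}. So assertion (1) follows from \eqref{eq:index}.
\end{proof}

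\subsection{The conjecture in infinitely many genera}

\begin{proof}[Proof of Theorem \ref{thm:infinite}]
We first find a genus at which the slope has dropped by a definite amount. Then we prove the conjecture just below that genus.

\medskip\noindent Step 1. We claim that, for large $G$, some integer $g\in[G,G^3]$ satisfies
\begin{equation}\label{eq:drop}
s^0_i\ge s^0_g+(\log g)^{-3}\qquad\text{for all }i\text{ with }g^{1/3}\le i\le g/2 .
\end{equation}
Assume the contrary and start from $g_0=\lfloor G^3\rfloor$. As long as $g_l\ge G$, we can choose $g_{l+1}\in[g_l^{1/3},g_l/2]$ with
$$s^0_{g_{l+1}}<s^0_{g_l}+(\log G)^{-3}.$$
After at most $2\log_2G+1\le3\log G$ steps we reach an integer $i\in[G^{1/3},G)$. By Proposition \ref{pro:size}, applied to $g_0$, it satisfies
$$s^0_i\le\frac{48\pi^2/9+3+o(1)}{(\log G)^2}.$$
On the other hand, Proposition \ref{pro:size} and Theorem \ref{thm:large}(2) give
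$$s^0_i\ge\frac{12\pi^2-o(1)}{(\log G)^2}.$$
Since $12\pi^2>48\pi^2/9+3$, this is a contradiction.

\medskip\noindent Step 2. Let $g$ satisfy \eqref{eq:drop}, and let $g-g/(\log g)^4\le h\le g$. By Lemma \ref{lem:slow} and Theorem \ref{thm:large}(2), we have
$$s_h\le s^0_g+O\big((\log g)^{-4}\big),$$
with an absolute implied constant. Let $D$ be a divisor on $\M_h$ with $s(D)\le s_h+(\log h)^{-4}$. Suppose that $b_i<b_0$ for some $i\le h/2$. By Theorem \ref{thm:large}(1) we have $i\ge g^{1/3}$. Then \eqref{eq:lower} gives
$$s^0_i\le s(D)+\frac{12}{i-1}\le s^0_g+O\big((\log g)^{-4}\big).$$
For large $G$ this contradicts \eqref{eq:drop}.
\end{proof}

\begin{rem}[the remaining genera]\label{rem:open}
Let $g\ge4$, so that $s_g<9$. By Lemma \ref{lem:small} and \eqref{eq:lower}, Conjecture \ref{conj} can fail in genus $g$ only if there is an index $i$ with
$$\frac{25}{s_g}\le i\le\frac g2\qquad\text{and}\qquad s^0_i\le s_g+\frac{12}{i-1}.$$
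Thus a counterexample requires the slope to make almost no progress while the genus at least doubles. We do not know how to exclude this for every $g$.
\end{rem}

\begin{thebibliography}{CFM}

\bibitem[ACG]{ACG} E.~Arbarello, M.~Cornalba, P.~Griffiths, \emph{Geometry of algebraic curves, II}, Springer, 2011.

\bibitem[BG]{BG} B.~Bakker, S.~Grushevsky, \emph{The asymptotic slopes of $\overline M_g$ and $\overline A_g$}, arXiv:2612.02343.

\bibitem[BS]{BS} P.~Buser, P.~Sarnak, \emph{On the period matrix of a Riemann surface of large genus}, Invent. Math. 117 (1994), 27--56.

\bibitem[CFM]{CFM} D.~Chen, G.~Farkas, I.~Morrison, \emph{Effective divisors on moduli spaces of curves and abelian varieties}, in: A celebration of algebraic geometry, Clay Math. Proc. 18 (2013), 131--169.

\bibitem[Cu]{Cu} F.~Cukierman, \emph{Families of Weierstrass points}, Duke Math. J. 58 (1989), 317--346.

\bibitem[EH]{EH} D.~Eisenbud, J.~Harris, \emph{The Kodaira dimension of the moduli space of curves of genus $\ge23$}, Invent. Math. 90 (1987), 359--387.

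\bibitem[FP]{FP} G.~Farkas, M.~Popa, \emph{Effective divisors on $\M_g$, curves on $K3$ surfaces, and the slope conjecture}, J. Algebraic Geom. 14 (2005), 241--267.

\bibitem[Fa]{Fa} J.~Fay, \emph{Kernel functions, analytic torsion, and moduli spaces}, Mem. Amer. Math. Soc. 96 (1992), no.~464.

\bibitem[HM]{HM} J.~Harris, I.~Morrison, \emph{Slopes of effective divisors on the moduli space of stable curves}, Invent. Math. 99 (1990), 321--355.

\bibitem[HMu]{HMu} J.~Harris, D.~Mumford, \emph{On the Kodaira dimension of the moduli space of curves}, Invent. Math. 67 (1982), 23--88.

\bibitem[LM]{LM} R.~Lazarsfeld, M.~Musta\c t\u a, \emph{Convex bodies associated to linear series}, Ann. Sci. \'Ec. Norm. Sup\'er. 42 (2009), 783--835.

\bibitem[Mi]{Mi} M.~Mirzakhani, \emph{Growth of Weil--Petersson volumes and random hyperbolic surfaces of large genus}, J. Differential Geom. 94 (2013), 267--300.

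\bibitem[Mu]{Mu} D.~Mumford, \emph{Stability of projective varieties}, Enseign. Math. 23 (1977), 39--110.

\bibitem[Pa]{Pa} R.~Pandharipande, \emph{Descendent bounds for effective divisors on $\M_g$}, J. Algebraic Geom. 21 (2012), 299--303.

\bibitem[Ta]{Ta} Y.-S.~Tai, \emph{On the Kodaira dimension of the moduli space of abelian varieties}, Invent. Math. 68 (1982), 425--439.

\end{thebibliography}

\end{document}
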